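# GLOBAL OUTPUT FEEDBACK STABILIZATION BEYOND TRIANGULAR STRUCTURE: A NECESSARY AND SUFFICIENT CONDITION

Claude

*Autonomous unpublished manuscript*

**Abstract**
We determine all patterns of linearly bounded uncertainty for which a chain of integrators can be globally stabilized by output feedback, whatever the growth rate. Besides the two classical triangular families there is exactly one more. No smooth time-invariant controller can handle it, and part of it defeats all linear periodic controllers as well.

## 1. Introduction

Consider the uncertain system

$$\dot x_i=x_{i+1}+\varphi_i,\quad i=1,\dots,n,\qquad x_{n+1}:=u,\qquad y=x_1, \tag{1.1}$$

where only $y$ is measured and the perturbations satisfy

$$|\varphi_i(t)|\le L\sum_{j\in E_i}|x_j(t)|,\qquad E_i:=\{j:(i,j)\in E\}. \tag{1.2}$$

We call $E\subseteq\{1,\dots,n\}\times\{1,\dots,n+1\}$ the *pattern* and $L>0$ the *growth rate*. Any measurable $\varphi_i$ obeying (1.2) is allowed, so nonlinearities $\varphi_i(t,x,u)$ are covered. Along a given solution, (1.2) means that $\varphi_i=\sum_{j\in E_i}a_{ij}(t)x_j$ with $|a_{ij}(t)|\le L$. Some growth restriction is unavoidable in global output feedback [9].

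We address the following question: *for which patterns can (1.1) be globally stabilized, no matter how large $L$ is?* The closest earlier results are these:

- in [10], the lower triangular case is solved by high gain. An unknown growth rate is treated in [7], and delayed outputs replace the observer in [6],
- in [1,3,11], sufficient conditions for other perturbation structures are obtained with linear time-invariant controllers,
- in [13], the patterns that allow *quadratic* stabilization by *state* feedback are characterized. They mix lower and upper entries, as do the interlaced systems of [12],
- in [4], the patterns that preserve controllability and observability under *constant* parameters are studied.

To our knowledge, no necessary and sufficient condition was known for output feedback. We give one that accounts for all causal controllers.

An entry $(i,j)\in E$ is *lower* if $j\le i$ and *upper* if $j\ge i+2$. The pattern is **triangular** if all its entries are lower or all are upper. When both kinds occur, set

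$$c:=1+\max\{i:(i,j)\text{ is upper}\},\qquad d:=\min\{j:(i,j)\text{ is upper}\}.$$

Such a pattern is **nested** if it has no entry $(i,i+1)$ and:

**(N1)** every lower entry $(i,j)$ satisfies $c<j\le i<d$;

**(N2)** if $d\le n$, then $E_q=\emptyset$, where $q$ is the largest index below $d$ with $E_q\ne\{q\}$.

Under (N1), row $c$ and rows $d,\dots,n$ are empty, so $q$ exists and $q\ge c$. A nested pattern is **strictly nested** if $d=n+1$ or $E_{d-1}=\emptyset$.

We prove that:

- stabilization is possible for every $L$ if and only if $E$ is triangular or nested. In that case it can be made exponential, and convergence can be obtained without knowing $L$ (Theorem 2.8),
- smooth time-invariant controllers suffice exactly for triangular patterns (Theorem 2.9),
- linear periodic controllers suffice exactly for triangular and strictly nested patterns (Theorem 2.9).

Our controllers alternate between measuring and acting, an idea familiar from periodic and act-and-wait control [5,8,14]. The measurements are processed by the backward difference estimator of [6].

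Section 2 contains the statements and proofs, except for one estimate that is deferred to the Appendix. Examples are given in Section 3, and Section 4 discusses the scope of the results.

**Notations**

∗ $|\cdot|$ is the Euclidean norm and a prime denotes transposition. Suprema of measurable functions are essential suprema.

∗ For $x\in\Re^n$ we set $x^{\le m}:=(x_1,\dots,x_m)'$ and $x^{>m}:=(x_{m+1},\dots,x_n)'$.

∗ $J$ is the matrix with ones on the superdiagonal and zeros elsewhere. The first and last unit vectors are $e_1$ and $b$. Dimensions are clear from the context.

∗ $C$ denotes positive constants, independent of the trajectory, which may change from line to line.

## 2. Main Results

A *controller* is a causal rule that determines $u$ on $[0,t]$ from $y$ on $[0,t]$. A *closed-loop trajectory* is a pair $(x,u)$ that obeys (1.1), (1.2) and this rule, with $x$ locally absolutely continuous and $u$ locally bounded. The only regularity we require is local solvability:

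**(W)** Suppose that, after a closed-loop trajectory on $[0,T]$, $T\ge0$, the output is generated by $\dot\xi=f(t,\xi,u)$, $y=\xi_1$. Here $\xi_1(T)=y(T)$, and $f$ is continuous and globally Lipschitz in $(\xi,u)$. Then the loop has a solution on some interval $[T,T_1]$ with $T_1>T$.

Locally Lipschitz dynamic controllers, sampled-data controllers and all controllers constructed below satisfy (W).

A controller *regulates* the system if every closed-loop trajectory extends to $[0,\infty)$ and $x(t)\to0$ along every trajectory on $[0,\infty)$. It *stabilizes exponentially* if, in addition, there are $M,\mu>0$ such that all trajectories satisfy

$$|x(t)|+|u(t)|\le M\exp(-\mu t)|x(0)|. \tag{2.1}$$

The first lemma is Lemma 2.1 of [6] for a fixed step.

**Lemma 2.1** *For each $m\ge1$ there is a matrix $Q$ such that every solution of $\dot z=Jz+f$, $z\in\Re^m$, satisfies $|z(t)-\hat z(t)|\le C\sup_{[t-1,t]}|f|$, where*

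$$\hat z(t):=Q\,\big(z_1(t),z_1(t-\tfrac1m),\dots,z_1(t-\tfrac{m-1}m)\big)'. \tag{2.2}$$

**Proof:** On $[t-1,t]$, $z(s)$ differs from $\exp(J(s-t))z(t)$ by at most $C\sup|f|$. The first component of the latter is the polynomial of degree less than $m$ whose derivatives at $t$ are the entries of $z(t)$. Let $Q$ recover these derivatives from the $m$ values by interpolation. ◁

We shall use the scaling

$$x_i(t)\ \longmapsto\ h^{i-1}x_i(ht),\qquad i=1,\dots,n+1. \tag{2.3}$$

It preserves (1.1) and multiplies the growth rate of the entry $(i,j)$ by $h^{i+1-j}$. It gives the known triangular case at once.

**Lemma 2.2** *If $E$ is triangular, then for every $L$ some linear time-invariant controller makes the closed loop uniformly exponentially stable.*

**Proof:** Stabilize the unperturbed chain by an observer-based controller. A quadratic Lyapunov function shows that exponential stability persists for small growth rates. All growth rates become small under (2.3), with $h$ small in the lower case and $h$ large in the upper case. ◁

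Now let $E$ be nested. Given any $\theta\in(0,1]$, scaling with a small $h$ replaces (1.2) by

$$|\varphi_i|\le\Lambda\sum_{j\in E_i}|x_j|\quad(i<c),\qquad |\varphi_i|\le\theta\sum_{j\in E_i}|x_j|\quad(i\ge c), \tag{2.4}$$

for some $\Lambda\ge1$. We work in these coordinates and stabilize the state in stages.

Say that **$P(m)$ holds** if there are $T\ge1$, $C>0$ and a control law on $[0,T]$ whose closed-loop trajectories satisfy

$$\begin{aligned}
&\sup_{[0,T]}(|x|+|u|)\le C|x(0)|,\qquad x^{>m}(T)=\exp(JT)x^{>m}(0),\\
&|x^{\le m}(T)|\le\tfrac12|x^{\le m}(0)|+C|x^{>m}(0)|.
\end{aligned} \tag{2.5}$$

Running such a law $K$ times in succession gives

$$|x^{\le m}(KT)|\le2^{-K}|x^{\le m}(0)|+2C\max_{0\le t\le KT}|\exp(Jt)x^{>m}(0)|. \tag{2.6}$$

In particular, $P(n)$ implies exponential stabilization.

Choose $\kappa\in\Re^c$ so that all eigenvalues of $J+b\kappa'$ have real part less than $-2$. Choose a smooth $g:[0,1]\to\Re^{d-1-c}$, vanishing near the endpoints, with

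$$\int_0^1\exp(-Js)\,b\,g(s)'\,ds=I. \tag{2.7}$$

This is possible because $(J,b)$ is controllable. For $N=0,1,\dots$, let $\hat z\in\Re^{d-1}$ be the estimate (2.2) computed from $y$ at time $2N+1$, and define

$$\begin{aligned}
\hat\sigma_N&:=(\hat z_{c+1},\dots,\hat z_{d-1})'-e_1\sum_{i=1}^c\kappa_i\varepsilon^{c+1-i}\hat z_i,\\
u(t)&:=\begin{cases}0,&t\in[2N,2N+1],\\ -g^{(n+1-d)}(t-2N-1)'\,\hat\sigma_N,&t\in[2N+1,2N+2].\end{cases}
\end{aligned} \tag{2.8}$$

The following result is proved in the Appendix.

**Proposition 2.3** *Let $E$ be nested. There is $\theta\in(0,1]$, independent of $\Lambda$, such that for every $\Lambda\ge1$ the linear law (2.8) with $\varepsilon=\theta/\Lambda$ establishes $P(d-1)$ for (1.1), (2.4).*

**Remark 2.4:** The large perturbations in rows $i<c$ would ruin numerical differentiation. They depend only on $x_d,\dots,x_n,u$, and (2.8) returns the forced part of these variables to zero before each measurement. What remains is the free motion due to their unknown initial values, which Lemmas 2.6 and 2.7 remove.

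From now on $\theta$ is fixed as in Proposition 2.3.

**Lemma 2.5** *Let $E$ be triangular or nested. For every $L$ there are $T_0,C>0$ such that every solution of (1.1), (1.2) satisfies $|x(0)|\le C\sup_{[0,T_0]}(|y|+|u|)$.*

**Proof:** Otherwise there are solutions on $[0,N]$, $N=1,2,\dots$, with $|x(0)|=1$ and $|y|+|u|\le1/N$. By Gronwall's inequality and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly. The integrated form of (1.2) passes to the limit, so we obtain a nonzero solution on $[0,\infty)$ with $y\equiv u\equiv0$. We show that none exists.

Suppose that all entries are lower, or that $E$ is nested and $x_d\equiv0$. Then $x_1\equiv\dots\equiv x_i\equiv0$ implies $\varphi_i\equiv0$ and hence $x_{i+1}\equiv0$. Thus $x\equiv0$.

Suppose that all entries are upper, and let $s$ be the largest index with $x_s\not\equiv0$. Then $x_s$ is constant, and downward induction gives $x_i(t)\sim x_st^{s-i}/(s-i)!$ for $i\le s$. This contradicts $y\equiv0$.

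In the remaining case $E$ is nested, $d\le n$, and $x_d$ is a nonzero polynomial of some degree $r\ge0$. Pass to the coordinates (2.4). Since (2.8) gives $u\equiv0$ when $y\equiv0$, inequality (2.6) applies with $m=d-1$. Together with Gronwall's inequality, it yields $|x(t)|=O(t^r)$.

We claim that for $s=d,d-1,\dots,q+1$ the function $x_s$ is eventually nonzero and

$$\liminf_{t\to\infty}t^{-r-1}\int_0^t|x_s|>0 .$$

This holds for $s=d$. Assume it for some $s>q+1$. Since $E_{s-1}=\{s-1\}$, we have $\dot x_{s-1}=x_s+a(t)x_{s-1}$ with $|a|\le\theta$. Hence $x_{s-1}\exp(-\int_0^ta)$ is eventually strictly monotone, so $x_{s-1}$ is eventually nonzero. Since $x_s$ eventually has constant sign,

$$\int_0^t|x_s|\le O(t^r)+\theta\int_0^t|x_{s-1}|,$$

which proves the claim. By (N2), $\dot x_q=x_{q+1}$. So $|x_q|$ grows at least like $t^{r+1}$, a contradiction. ◁

**Lemma 2.6** *If $E$ is nested and $d\le n$, then $P(d)$ holds.*

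**Proof:** We combine three operations, where $K$ is a large integer.

- A *test* applies $u=0$ for time $T_0$ and records $\max|y|$. By Lemma 2.5 and Gronwall's inequality, this reading and the norm of the state at the start of the test bound each other up to a factor $C_1$.
- A *shift by $s$* applies $u=s\chi^{(n+1-d)}$ for unit time, where $\chi$ is smooth, equals $0$ near $0$ and equals $1$ near $1$.
- A *relaxation* runs the law of Proposition 2.3 $K$ times.

Begin with a test, with reading $R$, and set $s_j:=jC_1R/K$ for $j=-K,\dots,K$. For each $j$ in turn, shift so that the sum of all shifts so far is $s_j$, relax, and test, obtaining a reading $R_j$. Let $j^*$ be the first index that minimizes $R_j$. Finally, shift to the total $s_{j^*}$ and relax.

Put $X:=|x(0)|$, $Z:=|x^{>d}(0)|$ and $a_j:=|x_d(0)+s_j|$. Below, $C$ is independent of $K$, while $C_K$ may depend on it. We have $|s_j|+a_j\le CX$ and $\min_ja_j\le CX/K$.

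At the end of every operation, $x^{>d}$ agrees with its free motion, and $x_d$ equals its free motion plus the total shift. Hence, when the total shift is $s_j$,

$$|x^{>d}|+|x_d-x_d(0)-s_j|\le C_KZ .$$

Let $\rho$ be the value of $|x^{\le d-1}|$ after a relaxation with total shift $s_j$. Let $\rho^-$ be its value after the preceding relaxation, or at time $0$ if there is none. One test and one shift lie in between, so (2.6) gives

$$\rho\le C2^{-K}(\rho^-+X)+Ca_j+C_KZ .$$

For large $K$, induction yields $\rho\le CX+C_KZ$ after every relaxation. Substituting this bound for $\rho^-$ gives

$$\rho\le C(2^{-K}X+a_j)+C_KZ. \tag{2.9}$$

The readings therefore satisfy

$$C_1^{-1}a_j-C_KZ\le R_j\le C(2^{-K}X+a_j)+C_KZ .$$

It follows that $a_{j^*}\le CX/K+C_KZ$. By (2.9), the final state satisfies $|x^{\le d}|\le CX/K+C_KZ$. Since $X\le|x^{\le d}(0)|+Z$, a large $K$ gives the contraction in (2.5). The other two requirements hold by construction. ◁

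**Lemma 2.7** *If $P(m)$ holds and $E_i=\emptyset$ for all $i\ge m$, then $P(n)$ holds. If the law for $P(m)$ is linear in finitely many samples of $y$, so is the law for $P(n)$.*

**Proof:** We may assume $\nu:=n-m\ge1$. Let $v$ solve $v^{(\nu+1)}=u$ with zero initial data, so that $v$ is known to the controller. Then $p:=x_m-v$ is a polynomial of degree at most $\nu$, and

$$(\dot p,\dots,p^{(\nu)})'(t)=\exp(Jt)x^{>m}(0).$$

Let $H:=KT$, with $T$ from $P(m)$, and define

$$|\zeta|_H:=\max_{1\le r\le\nu}H^{r-1}|\zeta_r|,\qquad B:=2^{-K}|x^{\le m}(0)|+|x^{>m}(0)|_H .$$

Constants below are independent of $K$. For $0\le t\le(\nu+2)H$ we have $|\exp(Jt)\zeta|\le C|\zeta|_H$.

Repeat the law of $P(m)$ until time $(\nu+1)H$. By (2.6), $|x(jH)|\le CB$ for $j=1,\dots,\nu+1$. Let $\hat p$ be the polynomial of degree at most $\nu$ that interpolates $-v$ at these times. Then $p-\hat p$ takes the values $x_m(jH)$, so

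$$|(p-\hat p)^{(r)}(t)|\le CBH^{-r},\qquad 0\le t\le(\nu+2)H .$$

Put $T_1:=(\nu+1)H+1$ and $\hat\zeta:=(\hat p^{(1)},\dots,\hat p^{(\nu)})'(T_1)$. Then $|\hat\zeta|\le CB$. On $[T_1-1,T_1]$ apply an input, linear in $\hat\zeta$, that would steer the chain $x^{>m}$ from $0$ to $-\hat\zeta$. This gives

$$|x(T_1)|\le CB,\qquad |x^{>m}(T_1)|_H\le CB/H .$$

For the norm $|x|_*:=|x^{\le m}|+\sqrt H\,|x^{>m}|_H$ we obtain

$$|x(T_1)|_*\le CB\le C(2^{-K}+H^{-1/2})|x(0)|_* .$$

This is a contraction for large $K$, and finitely many repetitions give $P(n)$. Every operation we have added is linear. ◁

The classification can now be stated.

**Theorem 2.8** *For system (1.1), (1.2), the following are equivalent:*

**(a)** *for every $L$, some controller regulates the system;*

**(b)** *$E$ is triangular or nested;*

**(c)** *for every $L$, some controller stabilizes the system exponentially;*

**(d)** *a single controller regulates the system for all $L$.*

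**Proof:** The implication (d)⇒(a) is obvious.

**(b)⇒(c).** Lemma 2.2 covers triangular patterns. For strictly nested patterns, combine Proposition 2.3 with Lemma 2.7 for $m=d-1$ (the lemma is not needed if $d=n+1$). For the other nested patterns, combine Lemma 2.6 with Lemma 2.7 for $m=d$.

**(b)⇒(d).** We use a switching argument of the type in [2]. For $N=1,2,\dots$, let $\mathcal K_N$ achieve (2.1) for $L=N$, with constants $M_N,\mu_N$. Choose $\gamma_N$ so that $|\dot x|\le\gamma_N(|x|+|u|)$ whenever $L\le N$. Start $\mathcal K_N$ at time $t_N$, where $t_1=0$, and put

$$B_N:=\exp(\gamma_Nt_N)\Big(N+\gamma_N\int_0^{t_N}|u|\Big).$$

Let $t_{N+1}$ be the first integer after $t_N$ by which the essential bound

$$|y(t)|+|u(t)|\le M_NB_N\exp(-\mu_N(t-t_N)),\qquad t\ge t_N,$$

has failed. If $N\ge\max(L,|x(0)|)$, then $|x(t_N)|\le B_N$ and the bound never fails. So switching stops, and $y$ and $u$ tend to zero. Lemma 2.5 gives $x(t)\to0$.

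**(a)⇒(b).** Let $E$ be neither triangular nor nested, and suppose that a controller regulates the system for a large $L$. We construct a trajectory that does not tend to zero. Perturbations that are not specified are zero.

Each auxiliary loop below can be continued for as long as required. Indeed, its solutions give closed-loop trajectories, and these extend to $[0,\infty)$. Thus $u$ is bounded up to any finite endpoint, the auxiliary state has a limit there, and (W) applies again.

We also use the following observation. Suppose that a linear plant in the class, with continuous coefficients, has for $u=0$ a solution $\delta$ with $\delta_1\equiv0$ and $\delta\not\to0$. Call $\delta$ a *hidden motion*. If $(x,u)$ is a closed-loop trajectory of this plant, so is $(x+\delta,u)$, and regulation fails.

If $(i,i+1)\in E$, then $\varphi_i=-x_{i+1}$ keeps $x_i$ constant. So assume that there is no such entry; then $E$ has both lower and upper entries. If (N1) fails, there are a lower entry $(i,j)$ and an upper entry $(k,l)$ with $j\le k+1$ or $l\le i$. Cases 1–4 cover these possibilities. Put

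$$V(x):=x_j+\dots+x_{l-1}.$$

*Case 1: $j\ge k+1$ and $l\le i$.* Take $\varphi_i=x_j$ and $\varphi_k=-x_l$. A hidden motion is given by $\delta_r=\exp(t)$ for $k<r\le i$ and $\delta_r=0$ otherwise.

*Case 2: $j\le k$ and $l\ge i+1$.* Take the same perturbations, added together if $i=k$. Then $\dot V=V$ for every input.

*Case 3: $j=k+1$ and $l\ge i+1$.* Take

$$\varphi_k=|x_l|,\qquad \varphi_i=x_j+\sigma|x_j|,\qquad \sigma\in\{-1,1\}.$$

Start with $\sigma=1$, $x_k=2$ and all other states zero. Reverse $\sigma$ whenever $\sigma V$ reaches $-\exp(-t)$. Reversals cannot accumulate, because the trajectory extends continuously. The function $U:=x_k+\sigma V$ jumps upwards at reversals, and between them

$$\dot U=(x_j+|x_j|)+(|x_l|+\sigma x_l)+\sigma V\ge-\exp(-t).$$

Hence $U(t)\ge1$ for all $t$. This case needs only $L\ge2$.

*Case 4: $j\le k$ and $l\le i$.* Let $T:=24n+1$, $R:=T^n$ and $L\ge R+1$. We show that every closed-loop trajectory on a compact interval can be prolonged, by time $1$ or $T$, so that $|V|$ at least doubles. Starting from $V\ne0$ and repeating then gives an unbounded trajectory.

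Measure time from the end of the given trajectory. Write $[s]_\rho:=\max(-\rho,\min(\rho,s))$ and

$$\psi(s):=-s+[s]_{\delta_l}-[Rs]_{\delta_{k+1}} .$$

Connect the controller to the output $\bar x_1$ of the following system, in which $\bar x_{n+1}=u$:

$$\begin{aligned}
&\dot{\bar x}_r=\bar x_{r+1}\ \ (r\ne k),&&\dot{\bar x}_k=\bar x_{k+1}+\psi(\bar x_l),&&\bar x(0)=x(0),\\
&\dot\delta_r=\delta_{r+1}\ \ (k<r<i),&&\dot\delta_i=|\bar x_j|,&&\delta(0)=0 .
\end{aligned}$$

The remaining components of $\delta$ are zero. All components are nonnegative and nondecreasing. Hence $\delta_r(t)\le t\,\delta_{r+1}(t)$ for $k<r<i$, and $\delta_{k+1}\le R\delta_l$ on $[0,T]$. It follows that $\psi(\mp\delta_l)=\pm\delta_{k+1}$.

The two functions $x^\pm:=\bar x\pm\delta$ solve (1.1) with

$$\varphi_i^\pm=\pm|x_j^\pm|,\qquad \varphi_k^\pm=\psi(\bar x_l)-\psi(\mp\delta_l).$$

Since $\psi$ is $(R+1)$-Lipschitz in $s$, we have $|\varphi_k^\pm|\le(R+1)|x_l^\pm|$. Both functions start at $x(0)$ and have output $\bar x_1$. So both are closed-loop prolongations on $[0,T]$.

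Put $V_0:=|V(x(0))|$ and $I:=\int_0^1|\bar x_j|$. On $[0,1]$ every component of $\delta$ is at most $I$, so

$$\Big|\frac{d}{dt}V(\bar x)-V(\bar x)\Big|=|-\bar x_j+\bar x_l+\psi(\bar x_l)|\le|\bar x_j|+2I .$$

If $I\le V_0/12$, this gives $|V(\bar x(1))|\ge\exp(1)(V_0-3I)\ge2V_0$. If $I>V_0/12$, then with $r:=i-k-1\in\{1,\dots,n\}$,

$$V(\delta(T))\ge\delta_{k+1}(T)\ge I\,\frac{(24n)^r}{r!}\ge24I\ge2V_0 .$$

Since $\max_\pm|V(x^\pm)|=|V(\bar x)|+|V(\delta)|$, one of the two prolongations has the required property.

*Case 5: (N1) holds and (N2) fails.* Then $d\le n$, and there are entries $(k,d)$ and $(q,j)$ with $k<c<j<q$. Moreover $(r,r)\in E$ for $q<r<d$. Put $\nu:=q+1-j\ge2$.

There is a smooth $2\pi$-periodic function $p$ with zero mean and only simple zeros, such that $p^{(\nu)}=1$ at each zero. To construct it, start from $\sin t$. Near $t_0=0$ and $t_0=\pi$, add the multiple of $(t-t_0)^\nu$ that corrects the $\nu$-th derivative, cut off outside a short interval. Then restore the zero mean by a bump near $\pi/2$. Since $\nu\ge2$, these changes can be made arbitrarily small in $C^1$, so the zeros are unchanged and simple.

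The function $(p^{(\nu)}-1)/p$ is therefore continuous and bounded. For $s<0$, let $p^{(s)}$ denote the successive periodic primitives of $p$ with zero mean. Define $\delta_r:=p^{(r-j)}$ for $k<r\le q$, $\delta_r:=1$ for $q<r\le d$, and $\delta_r:=0$ otherwise. This is a hidden motion of the plant

$$\varphi_k=-\delta_{k+1}(t)\,x_d,\qquad \varphi_q=\frac{p^{(\nu)}(t)-1}{p(t)}\,x_j,\qquad \varphi_r=-x_r\quad(q<r<d),$$

which belongs to the class when $L$ is large. All cases lead to a contradiction. ◁

We next determine which kind of controller is needed. A *smooth time-invariant controller* has the form $\dot w=F(w,y)$, $u=H(w,y)$, where $w$ is finite-dimensional and $F,H$ are $C^1$ and vanish at the origin.

A *linear periodic controller* has the same form with $F,H$ linear in $(w,y)$ and piecewise continuous and periodic in $t$. Its state may also undergo linear jumps $w^+=F_\tau w+G_\tau y$ at finitely many instants $\tau$ per period, so sampling is allowed.

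**Theorem 2.9**

**(i)** *Smooth time-invariant controllers can make the closed loop globally asymptotically stable for every $L$ if and only if $E$ is triangular.*

**(ii)** *Linear periodic controllers can make the closed loop exponentially stable for every $L$, uniformly in the initial time and the perturbations, if and only if $E$ is triangular or strictly nested.*

*For the excluded nested patterns, failure occurs at every $L\ge2$.*

**Proof:** By Theorem 2.8 and Lemma 2.2, only nested patterns need to be considered.

(i) Take an upper entry $(k,l)$ and a lower entry $(i,j)$, so that $k<j\le i<l$. Linearize the controller at the origin. The equation $W=F_wW+F_yY$ has more unknowns than equations, so it has a solution $(W,Y)\ne0$. Put $U:=H_wW+H_yY$, and choose $Z$ with $|Z|=|Y|+|U|$ and $ZY\ge0$. There are constants $|a_{kl}|\le1$ and $|a_{ij}|\le2$ with

$$Y=Z+a_{kl}U,\qquad Z=U+a_{ij}Z .$$

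Let $X_r:=Y$ for $r\le k$, $X_r:=Z$ for $k<r\le i$, and $X_r:=U$ for $r>i$. For the plant $\varphi_k=a_{kl}x_l$, $\varphi_i=a_{ij}x_j$, the vector $(X,W)$ is an eigenvector of the linearized closed loop with eigenvalue $1$. So the origin is unstable.

(ii) For a strictly nested pattern, the law built in the proof of Theorem 2.8 is linear in finitely many samples from the current period. Storing these in $w$ gives a controller of the required type.

If $E$ is nested but not strictly nested, then $d\le n$ and $E$ contains $(d-1,d-1)$ and an upper entry $(k,d)$. Keep only these two entries. Extend a given linear periodic controller to all real times. Transpose the closed-loop equations and jump matrices, reverse time, and number the plant states in reverse order.

The resulting plant is again a chain, and the controller acts only on its $n$-th state, possibly through jumps. An entry $(i,j)$ becomes $(n+1-j,n+1-i)$. Our two entries thus become

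$$(k_1+1,k_1+1)\ \text{ and }\ (k_1,l_1),\qquad k_1:=n+1-d,\quad l_1:=n+1-k\le n .$$

This is Case 3 above. Its argument uses only rows $k_1,\dots,l_1-1$, on which the controller does not act. It produces coefficients bounded by $2$ and a solution that does not tend to zero.

The transition matrix of this system on $[0,t]$ is the transpose of a transition matrix of the original closed loop on $[-t,0]$. Uniform exponential stability is therefore impossible. ◁

**Remark 2.10:** Along each trajectory, the closed loop in Theorem 2.9(ii) is a uniformly exponentially stable linear time-varying system. Variation of constants therefore gives input-to-state stability with respect to additive disturbances and bounded measurement errors.

## 3. Illustrating Examples

**Example 3.1:** The smallest nested system is

$$\dot x_1=x_2+\varphi_1,\quad \dot x_2=x_3,\quad \dot x_3=u+\varphi_3,\qquad |\varphi_1|\le L|u|,\quad|\varphi_3|\le L|x_3| .$$

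Here $c=2$ and $d=4=n+1$. For $L\ge2$, no smooth time-invariant controller of any order stabilizes it.

Take $\kappa=(-9,-6)'$ and a bump $g$ with unit integral. In the scaled coordinates, (2.8) reads $u=0$ on $[2N,2N+1]$ and

$$u(t)=-9\,g(t-2N-1)\big[\varepsilon^2y_0+\varepsilon(3y_0-4y_1+y_2)+(y_0-2y_1+y_2)\big]$$

on $[2N+1,2N+2]$, where $y_r:=y(2N+1-r/3)$. For any $L$, this three-sample law stabilizes the system exponentially when $h$ and $\varepsilon$ are chosen as in Section 2.

If the second bound is replaced by $|\varphi_3|\le L|x_2|$, Case 3 applies, and no controller regulates the system for $L\ge2$.

**Example 3.2:** Let $n=4$, $|\varphi_1|\le L|x_4|$, $|\varphi_3|\le L|x_3|$ and $\varphi_2=\varphi_4=0$. Then $c=q=2$ and $d=4$, so the pattern is nested but not strictly nested. For $L\ge2$, both controller classes of Theorem 2.9 fail. The nonlinear law of Lemma 2.6 stabilizes the system exponentially for any given $L$.

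**Example 3.3:** Let $n=6$ and $E=\{(1,6),(4,3),(5,5)\}$. Any two of these entries form a triangular or nested pattern. For all three together, $q=4$ and $E_4=\{3\}$, so (N2) fails. Stabilizability therefore cannot be decided by examining pairs of entries.

## 4. Concluding Remarks

For a chain of integrators measured at its first state, the triangular and nested patterns are the only ones that tolerate an arbitrary linear growth rate. Triangularity turns out to be the exact limit of smooth time-invariant feedback. Periodic and nonlinear feedback each enlarge the class.

The results concern one chain with known control coefficients and undelayed perturbations. Patterns for several inputs or additional sensors are not classified here. The gains produced by the proofs are conservative and have not been optimized.

# Appendix

**Proof of Proposition 2.3:** In this proof $C$ depends only on $n,c,d,\kappa,g$, and not on $\theta$, $\Lambda$ or $T$. Note that $\varepsilon\le\varepsilon\Lambda=\theta\le1$.

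Fix an even $T$ and a closed-loop trajectory on $[0,T]$. Put $t_N:=2N+1$, $z:=x^{\le d-1}$ and

$$Y_i:=\varepsilon^{c+1-i}x_i\quad(i\le c),\qquad \sigma:=(x_{c+1},\dots,x_{d-1})'-e_1\kappa'Y .$$

Thus $\hat\sigma_N$ is obtained from $\hat z$ by the same linear map that gives $\sigma$ from $z$. The norm of this map is at most $C$.

Let $v:=0$ on $[t_N-1,t_N]$ and $v(t):=-g(t-t_N)'\hat\sigma_N$ on $[t_N,t_N+1]$. Then $v$ is smooth and $u=v^{(n+1-d)}$. Since rows $d,\dots,n$ are unperturbed,

$$(x_d,\dots,x_{n+1})'=\mathbf v+w,\qquad \mathbf v:=(v,\dots,v^{(n+1-d)})',\qquad w(t):=\begin{pmatrix}\exp(Jt)x^{>d-1}(0)\\0\end{pmatrix}, \tag{A1}$$

with $w=0$ if $d=n+1$. As $\mathbf v(T)=0$, the identity in (2.5) holds for $m=d-1$.

Define

$$\|f\|:=\sup_{0\le t\le T}\exp(\varepsilon t)|f(t)|,\qquad M:=\|Y\|+\|\sigma\|,\qquad S:=\theta M+\Lambda\|w\| .$$

These quantities are finite, and the weight changes by at most a factor $\exp(2)$ over one period.

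By (N1), the perturbations in rows $i\ge c$ depend only on $x_{c+1},\dots,x_{d-1}$. Hence $\|\varphi_i\|\le C\theta M\le CS$ for $i\ge c$.

On $[t_N-1,t_N]$ we have $\mathbf v=0$. There, (A1) shows that the weighted values of $x_d$ and of $\varphi_i$, $i<c$, are also at most $CS$. Lemma 2.1 gives

$$\exp(\varepsilon t_N)\,|\hat\sigma_N-\sigma(t_N)|\le CS. \tag{A2}$$

Therefore $\|\mathbf v\|\le C(M+S)$, and for $i<c$,

$$\varepsilon\|\varphi_i\|\le C\varepsilon\Lambda\,(M+S+\|w\|)\le CS. \tag{A3}$$

Since $\varphi_c=0$, the vector $Y$ satisfies

$$\dot Y=\varepsilon\big[(J+b\kappa')Y+b\sigma_1+\eta\big],\qquad \eta_i:=\varepsilon^{c-i}\varphi_i ,$$

and $\|\eta\|\le CS$ by (A3). The transition matrix of this equation is bounded by $C\exp(-2\varepsilon t)$. Consequently

$$\|Y\|\le C\big(|Y(0)|+\|\sigma\|+S\big),\qquad \|\dot Y\|\le C\varepsilon(M+S)\le CS. \tag{A4}$$

Using $Je_1=0$, we find

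$$\dot\sigma=J\sigma+bv+f,\qquad f:=bw_1+(\varphi_{c+1},\dots,\varphi_{d-1})'-e_1\kappa'\dot Y,$$

where $\|f\|\le CS$. By (2.7),

$$\sigma(t_N+1)=\exp(J)\big(\sigma(t_N)-\hat\sigma_N\big)+\int_0^1\exp(J(1-s))f(t_N+s)\,ds .$$

Together with (A2), this shows that $\exp(\varepsilon t)|\sigma(t)|\le CS$ at $t=2,4,\dots,T$.

Within each period, integrate the equation for $\sigma$ over the first half, where $v=0$. Then integrate over the second half, where $|v|\le C|\sigma(t_N)|+C|\hat\sigma_N-\sigma(t_N)|$. We obtain

$$\|\sigma\|\le C\big(|\sigma(0)|+S\big). \tag{A5}$$

Inequalities (A4) and (A5) give a constant $C_0\ge1$, depending only on $n,c,d,\kappa,g$, such that

$$M\le C_0\big(|z(0)|+\theta M+\Lambda\|w\|\big).$$

Choose $\theta:=1/(2C_0)$. Then $M\le2C_0(|z(0)|+\Lambda\|w\|)$. Since $|z|\le C\varepsilon^{-c}(|Y|+|\sigma|)$, it follows that

$$|z(t)|\le C\varepsilon^{-c}\exp(-\varepsilon t)\big(|z(0)|+\Lambda\|w\|\big),\qquad 0\le t\le T .$$

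Take $T$ so large that $C\varepsilon^{-c}\exp(-\varepsilon T)\le1/2$. For this $T$, $\|w\|$ is bounded by a constant multiple of $|x^{>d-1}(0)|$, which gives the contraction in (2.5). The bound on $\sup(|x|+|u|)$ follows from the last display, (A1) and $\|\mathbf v\|\le C(M+S)$. ◁
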